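\documentclass{amsart}
\usepackage{mathtools,enumerate,hyperref,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
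\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ulim}{\lim\nolimits_{\cU}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title[Transcendence of dendric expansions in matrix bases]{Transcendence of dendric expansions in non-commutative matrix bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study expansions in which each letter of a word contributes an algebraic digit and multiplies the place value by an arbitrary invertible algebraic matrix and by~$\beta^{-1}$. For dendric, automatic and recurrent $\cS$-adic words, we determine when the sum is algebraic, for all algebraic $\beta$ outside a multiplicative group of finite rank. An example built from folded continued fractions shows that exceptional bases exist. For ordinary $\beta$-expansions there are none, and no assumption on the spectrum is needed. The proof uses two successive renormalizations, an auxiliary polynomial and a Wronskian.
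\end{abstract}

\maketitle

\section{Introduction and main result}
How simple can the digits of an algebraic number be?
Hartmanis and Stearns~\cite{HS} asked whether a Turing machine can print the expansion of an algebraic irrational number in real time, and Cobham~\cite{Cob} conjectured that at least a finite automaton cannot.
The first problem is open.
The second was settled by Adamczewski, Bugeaud, and Luca~\cite{ABL,AB}, whose method covers all words of linear complexity in Pisot and Salem bases.
For an arbitrary algebraic base with $|\beta|>1$, Adamczewski and Faverjon~\cite{AF} proved by Mahler's method that $(w)_\beta=\sum_{i\ge0}w_i\beta^{-i}$ is transcendental or in $\QQ(\beta)$ when $w$ is an automatic sequence of integers.

Beyond automatic words, arbitrary algebraic bases have been reached for Sturmian words~\cite{BL,LOW} and for other words with long approximate repetitions~\cite{Keb,Ngu}.
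Seo and Steiner~\cite{SS} treated the $\cS$-adic shifts of primitive, recurrent, unimodular directive sequences whose Rauzy fractals are compact and tile.
They obtained the same dichotomy, and transcendence when the shift is dendric.
They asked the following.

\begin{question}[\cite{SS}]\label{q:SS}
Do all Arnoux--Rauzy words give transcendental numbers in all algebraic bases? For which $\cS$-adic shifts does this hold?
\end{question}

The results on general algebraic bases have two features in common.
\begin{itemize}
\item
The word is very close to a periodic word at infinitely many scales, or its generating series satisfies linear functional equations.
\item
The place values are the powers of a single number. In particular, they commute and they are $S$-units.
\end{itemize}
Non-commuting place values occur in continued fractions~\cite{Bug} and in arithmetic Fuchsian groups~\cite{MS}, but there the height of a product is controlled by a single absolute value. This is the analogue of a Pisot or Salem base.

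In the present paper, the place values are products of arbitrary matrices.
To each letter $a$ of a finite alphabet~$\cA$, attach a matrix $M_a\in\GL_d(\Qbar)$ and a digit $\bc_a\in\Qbar^d$, and write $M_{a_1\cdots a_n}=M_{a_1}\cdots M_{a_n}$.
For $w\in\cA^\NN$, put
\[
\varrho(w,M):=\lim_{n\to\infty}\max_{t\ge0}\,\norm{M_{w_t\cdots w_{t+n-1}}}^{1/n}.
\]
For $\beta\in\Qbar$ with $|\beta|>\varrho(w,M)$, we consider
\begin{equation}\label{e:xi}
\bxi(w)=(\xi_1,\dots,\xi_d):=\sum_{i=0}^\infty\beta^{-i}\,M_{w_0}\cdots M_{w_{i-1}}\,\bc_{w_i}\in\CC^d .
\end{equation}
This is the point with itinerary $w$ for the affine maps
\[
g_a:\ \bz\mapsto\bc_a+\beta^{-1}M_a\bz\qquad(a\in\cA).
\]
Its coordinates are the discounted values of a weighted automaton reading~$w$.
We call the vectors $\bxi(w_tw_{t+1}\cdots)$, $t\ge0$, the \emph{tails} of the expansion.

\begin{question}\label{q:matrix}
For which words of low complexity, and in which bases, is $\bxi(w)$ transcendental?
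\end{question}

Our main result concerns \emph{tame} words, which are defined in Section~\ref{sec:def}.
All dendric words, linearly recurrent words and automatic words are tame, and so are the elements of the $\cS$-adic shift of any primitive and recurrent directive sequence.

\begin{theorem}\label{thm:main}
Let $w\in\cA^\NN$ be tame and $M_a\in\GL_d(\Qbar)$ for $a\in\cA$.
There is a subgroup $\Gamma\subset\Qbar^\times$ of finite rank with the following property.
Let $\beta\in\Qbar\setminus\Gamma$ with $|\beta|>\varrho(w,M)$, let $\bc_a\in\Qbar^d$, and let $K$ be the field generated by $\beta$ and the entries of the $M_a$ and~$\bc_a$.
\begin{enumerate}[\upshape (i)]
\item\label{i:dich}
Each element of the field $K(\xi_1,\dots,\xi_d)$ is either transcendental or in~$K$.
\item\label{i:tails}
The vector $\bxi(w)$ is algebraic if and only if the set of tails is finite.
\item\label{i:dendric}
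If $w$ is dendric, then $\bxi(w)$ is algebraic if and only if the maps $g_a$ have a common fixed point.
\end{enumerate}
If the $M_a$ generate a finite group or a unipotent group, then these statements hold for all $\beta\in\Qbar$ with $|\beta|>1$.
\end{theorem}

The case $d=1$, $M_a=1$ answers the first part of Question~\ref{q:SS} and shows that every minimal dendric shift qualifies for the second; see Corollary~\ref{cor:beta}.
For the two families of examples in~\cite{SS}, we obtain linear independence, under an explicit condition on~$\beta$.

\begin{theorem}\label{thm:explicit}
Let $w$ belong to an Arnoux--Rauzy or Cassaigne--Selmer shift with a recurrent directive sequence, and let $\beta\in\Qbar$ with $|\beta|>\varrho(w,M)$.
Assume that there is a non-Archimedean absolute value $|\cdot|_{\mathfrak p}$ on $\Qbar$ with $|\beta|_{\mathfrak p}\ne1$ for which the entries of all $M_a^{\pm1}$ are integral.
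Then \eqref{i:dich}--\eqref{i:dendric} hold.
If no non-empty proper affine subspace of $\CC^d$ is invariant under all~$g_a$, then $1,\xi_1,\dots,\xi_d$ are linearly independent over~$\Qbar$.
\end{theorem}

For matrices in $\GL_d(\ZZ)$, the condition just says that $\beta$ is not an algebraic unit.
One might expect the group $\Gamma$ to be an artefact of the proof, but it cannot be removed from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:counter}
There is an automatic word $w$ with the following property.
For every $\beta\in\Qbar$ with $|\beta|\ge2$, there are $M_a\in\GL_2(\ZZ[\beta^{-1}])$ and $\bc_a\in\ZZ[\beta^{-1}]^2$ such that $\varrho(w,M)\le5/4$, $\bxi(w)=(1,0)$, and the set of tails is infinite.
\end{theorem}

Three limitations should be stated.
We bound the rank of~$\Gamma$, but we cannot compute $\Gamma$ in general.
We do not know whether the dichotomy~\eqref{i:dich} can fail for $\beta\in\Gamma$.
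Finally, the method does not reach morphic words such as the characteristic word of the cubes, so the Hartmanis--Stearns problem is untouched.

The plan of the proof comes from Mahler's method: relations between numbers are lifted to relations between power series and then descended to~$K$, as in~\cite{AF,AF2}.
We have no linear functional equation, and the lifting takes place in an ultraproduct with a height, that is, in a globally valued field in the sense of~\cite{GVF}.
The descent needs a statement on power series for which the theorems of Szeg\H{o} and P\'olya--Carlson are not available, because the coefficients may grow exponentially.
We prove it by renormalizing a second time.
This step borrows the use of many monomials from Corvaja and Zannier~\cite{CZ} and the use of Wronskians from Brownawell and Masser~\cite{BM}.

Section~\ref{sec:def} contains the definitions and some corollaries.
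It splits Theorem~\ref{thm:main} into a Diophantine statement (Theorem~\ref{thm:criterion}), a combinatorial one (Theorem~\ref{thm:tame}), and a statement on bases (Theorem~\ref{thm:homogeneous}).
These are proved in Sections~\ref{sec:transcendence}, \ref{sec:tame} and~\ref{sec:homogeneous}, and the last of these sections also proves Theorem~\ref{thm:explicit}.
Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\section{Definitions and examples}\label{sec:def}
\subsection{$\cS$-adic and dendric shifts}
We write $w_{[m,n)}=w_m\cdots w_{n-1}$ and denote the shift by~$T$.
The number of factors of $w$ of length $n$ is $p_w(n)$.
A non-empty word $r$ is a \emph{return word} of a factor $x$ of $w$ if $rx$ is a factor of $w$ in which $x$ occurs exactly twice, as a prefix and as a suffix.
A uniformly recurrent word $w\in\cA^\NN$ is \emph{dendric} if the return words of each factor form a basis of the free group on~$\cA$.
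Then $p_w(n)=(|\cA|{-}1)n+1$; see~\cite{Ber,GGLS}.

Substitutions are non-erasing.
For a sequence $\bsigma=(\sigma_n)_{n\in\NN}$ of substitutions on at least two letters, put $\sigma_{[0,n)}=\sigma_0\circ\dots\circ\sigma_{n-1}$.
The \emph{language} of $\bsigma$ consists of the factors of the words $\sigma_{[0,n)}(a)$, and the \emph{$\cS$-adic shift} $X_{\bsigma}$ is the set of infinite words with all factors in this language.
A block $(\sigma_m,\dots,\sigma_{n-1})$ is \emph{positive} if every letter occurs in the image of every letter under its composition.
The sequence is \emph{primitive} if a positive block starts at every position, and \emph{recurrent} if each of its blocks occurs infinitely often.

The map $a\mapsto g_a$ extends to a homomorphism $x\mapsto g_x$ from the free group on $\cA$ to the affine group, and $\bxi(w)=g_{w_{[0,t)}}(\bxi(T^tw))$ for all~$t$.

\subsection{Examples}
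\subsubsection{Arnoux--Rauzy and Cassaigne--Selmer shifts}
These are the shifts $X_{\bsigma}$ of the primitive sequences over the substitutions $\alpha_i:i\mapsto i,\ j\mapsto ij\ (j\ne i)$, respectively over the two substitutions
\[
\mathtt a\mapsto\mathtt a,\ \mathtt b\mapsto\mathtt{ac},\ \mathtt c\mapsto\mathtt b
\qquad\text{and}\qquad
\mathtt a\mapsto\mathtt b,\ \mathtt b\mapsto\mathtt{ac},\ \mathtt c\mapsto\mathtt c.
\]
All these substitutions are automorphisms of the free group, and the words in these shifts are dendric~\cite{Ber,CLL}.

Take $d=1$, $M_a=1$ and $\bc_a=a$.
The fixed points $a\beta/(\beta{-}1)$ of the maps $g_a$ are distinct, so Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:beta}
Let $\cA\subset\Qbar$ with $|\cA|\ge2$, and let $\beta\in\Qbar$ with $|\beta|>1$.
If $w\in\cA^\NN$ is tame, then $(w)_\beta$ is transcendental or in $\QQ(\beta,\cA)$.
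If $w$ is dendric, in particular if it is an Arnoux--Rauzy word, then $(w)_\beta$ is transcendental.
\end{corollary}

\subsubsection{Polynomial weights}
Let $M_a$ act on the polynomials of bounded degree in the variables $(X_b)_{b\in\cA}$ by adding $1$ to~$X_a$.
These matrices generate a unipotent group.
Taking polynomials as digits and evaluating $\bxi(w)$ at the origin, we obtain the next statement; for Sturmian words, compare~\cite{LOW2}.

\begin{corollary}
Let $w$ be tame, $K$ a number field, $\beta\in K$ with $|\beta|>1$, and $Q_a\in K[(X_b)_{b\in\cA}]$ for $a\in\cA$.
Let $\mathbf l_i\in\NN^\cA$ count the letters of $w_{[0,i)}$.
Then $\sum_{i\ge0}Q_{w_i}(\mathbf l_i)\,\beta^{-i}$ is transcendental or in~$K$.
\end{corollary}

\subsubsection{Continued fractions}
The simplest non-commutative example is the following.

\begin{corollary}
Let $\cA$ consist of two positive integers, and let $w\in\cA^\NN$ be a Sturmian word with a recurrent directive sequence, for instance the Fibonacci word.
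Let $p_n/q_n$, $n\ge0$, be the convergents of $[0;w_0,w_1,\dots]$.
If $\beta\in\Qbar$ is not a unit and $|\beta|\ge1+\max\cA$, then
\[
1,\qquad\sum_{n\ge0}p_n\beta^{-n},\qquad\sum_{n\ge0}q_n\beta^{-n}
\]
are linearly independent over~$\Qbar$.
\end{corollary}

\begin{proof}
Take $M_a=\bigl(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\bigr)$ and $\bc_a=(1,0)$.
Then $M_{w_{[0,n)}}\bc_{w_n}=(q_n,p_n)$ and $\norm{M_a}_2<a+1$.
The two matrices have no common eigenvector, so there is no invariant line.
A common fixed point would have the form $(0,z)$ with $(0,z)=(1+z/\beta,0)$, which is impossible.
Hence Theorem~\ref{thm:explicit} applies.
\end{proof}

\subsection{Tame words and homogeneous renormalizations}
We fix a non-principal ultrafilter $\cU$ on~$\NN$.
The words ``for almost all $j$'' mean ``for all $j$ in some element of~$\cU$'', and $\ulim$ is the limit along~$\cU$.

\begin{definition}[Renormalization, tame word]\label{def:tame}
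A \emph{renormalization} of $w\in\cA^\NN$ is a sequence of factorizations
\[
w=u_j\,\theta_j(w^{(j)}),\qquad u_j\in\cA^*,\quad w^{(j)}\in\cB^\NN\qquad(j\in\NN),
\]
where $\cB$ is a fixed finite alphabet, the $\theta_j:\cB^*\to\cA^*$ are morphisms sending letters to factors of~$w$, and there are $n_j\to\infty$ and $C$ such that
\[
|u_j|\le Cn_j,\qquad n_j\le|\theta_j(b)|\le Cn_j\qquad(b\in\cB).
\]
Its \emph{derived words} are the accumulation points of the sequences $(T^{m_j}w^{(j)})_{j\in\NN}$, for all choices of $m_j\ge0$.
The renormalization is \emph{tame} if each derived word has a renormalization.
A word is \emph{tame} if it has a tame renormalization.
\end{definition}

Given a renormalization, we write
\[
g_{\theta_j(b)}(\bz)=A_b^{(j)}\bz+\bv_b^{(j)},\qquad\text{so that}\quad A_b^{(j)}=\beta^{-|\theta_j(b)|}M_{\theta_j(b)}.
\]

\begin{definition}[Homogeneous renormalization]\label{def:homogeneous}
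Let $X_b$, $b\in\cB$, be $d\times d$ matrices of indeterminates.
Let $\mathfrak I$ be the ideal of polynomials over $\Qbar$ in their entries that vanish at $(A_b^{(j)})_{b\in\cB}$ for almost all~$j$.
The renormalization is \emph{homogeneous} for $(\beta,M)$ if there are integers $e_b\ge1$ such that $\mathfrak I$ is homogeneous when the entries of $X_b$ are given degree~$e_b$.
\end{definition}

This condition does not involve the digits.

\begin{theorem}\label{thm:criterion}
Let $|\beta|>\varrho(w,M)$, and assume that $w$ has a tame renormalization that is homogeneous for $(\beta,M)$.
Then \eqref{i:dich}--\eqref{i:dendric} of Theorem~\ref{thm:main} hold.

Assume moreover that $\cB=\cA$, that each $\theta_j$ is an automorphism of the free group, that $\ulim w^{(j)}$ is dendric, and that the $g_a$ have no common invariant non-empty proper affine subspace.
Then $1,\xi_1,\dots,\xi_d$ are linearly independent over~$\Qbar$.
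\end{theorem}

\begin{theorem}\label{thm:tame}
The following words are tame:
\begin{enumerate}[\upshape (a)]
\item\label{i:return}
words $w$ for which there is $\kappa\in\NN$ such that $p_w(n)\le\kappa n$ for all $n\ge1$ and each factor has at most $\kappa$ return words,
\item\label{i:Sadic}
elements of $X_{\bsigma}$, where $\bsigma$ is primitive and recurrent,
\item\label{i:automatic}
automatic words.
\end{enumerate}
\end{theorem}

Class~\eqref{i:return} contains the dendric words and, by~\cite{DHS}, the linearly recurrent words.

\begin{theorem}\label{thm:homogeneous}
Fix a renormalization of $w$ and the matrices~$M_a$.
There is a group $\Gamma\subset\Qbar^\times$ of rank at most $|\cB|d^2$ such that the renormalization is homogeneous for $(\beta,M)$ whenever $\beta\in\Qbar^\times\setminus\Gamma$.
If the $M_a$ generate a finite or unipotent group, then it is homogeneous whenever $|\beta|>1$.
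\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:criterion} and~\ref{thm:homogeneous}.

\section{Transcendence for homogeneous renormalizations}\label{sec:transcendence}
\subsection{Ultraproducts and other tools}
For a ring $k$, let ${}^*k$ be the ring of sequences $y=(y_j)$ in~$k$, modulo equality for almost all~$j$.
It contains $k$ as the constant sequences, and it is a field when $k$ is.
If $k\subset L$ are fields, then finitely many elements of ${}^*L$ are linearly independent over ${}^*k$ if and only if their $j$-th terms are linearly independent over $k$ for almost all~$j$.
The group ${}^*\ZZ$ is totally ordered.

Let $h$ be the absolute logarithmic Weil height.
For a number field $K\subset\CC$ and a polynomial $\Phi$ over~$K$, we use the standard inequalities
\begin{equation}\label{e:height}
\bigl|\log|y|\bigr|\le[K:\QQ]\,h(y),\qquad
h(\Phi(y_1,\dots,y_s))\le\deg\Phi\sum_{i=1}^s h(y_i)+O_\Phi(1),
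\end{equation}
valid for $y\in K^\times$ and $y_i\in K$.
The next lemma is \cite[Chapter~VIII, Theorem~4.12]{Lang} in characteristic zero.

\begin{lemma}\label{lem:Lang}
Let $E_1,E_2$ be extensions of $E$ inside a field of characteristic zero.
Assume that $E$ is algebraically closed in~$E_1$, and that elements of $E_2$ that are algebraically independent over $E$ remain so over~$E_1$.
Then elements of $E_2$ that are linearly independent over $E$ remain so over~$E_1$.
\end{lemma}

\subsection{A dichotomy for power series}
We start with the second renormalization, which will be applied to the derived words of the first one.

\begin{proposition}\label{prop:series}
Let $k$ be a field of characteristic zero, and let $\omega\in\cB^\NN$ have a renormalization.
For $b\in\cB$, let $C_b$ be a $d\times d$ matrix over $k$ and $e_b\ge1$ an integer.
Put $e(b_1\cdots b_m)=e_{b_1}+\dots+e_{b_m}$ and
\[
F_b=\sum_{m\,:\,\omega_m=b}C_{\omega_{[0,m)}}\,\tau^{e(\omega_{[0,m)})}.
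\]
Then $k(\tau)$ is algebraically closed in the subfield $k(\tau,F)$ of $k((\tau))$ generated over $k(\tau)$ by the entries of the~$F_b$.
\end{proposition}

\begin{proof}
Since $\overline k(\tau)\cap k((\tau))=k(\tau)$, we may assume that $k$ is algebraically closed.
Let $\eta=P_1(F)/P_2(F)$ be algebraic over $k(\tau)$, where $P_1,P_2$ are polynomials over $k[\tau]$.
Let $L$ be a finite Galois extension of $k(\tau)$ containing~$\eta$, inside the field of Puiseux series, and let $\ord$ be the order in~$\tau$.
Put $P=P_1-\eta P_2$.
It suffices to show that $P^\gamma(F)=0$ for each $\gamma\in\mathrm{Gal}(L/k(\tau))$, because then $\eta^\gamma=\eta$.

\smallskip
\emph{Step 1: renormalization.}
Write $\omega=u_j\theta_j(\omega^{(j)})$ as in Definition~\ref{def:tame}.
Let $\LL\subset{}^*\ZZ$ be the group generated by the sequences $(e(\theta_j(c)))_j$, where $c$ runs over the letters of the new alphabet.
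Let $\lambda:\LL\to\RR$ be the homomorphism $\lambda(\ell)=\ulim\ell_j/n_j$; it is positive on these generators.
We can write $\LL=\ZZ\ell^{0}\oplus\ZZ^{\rho}$ with $\lambda(\ell^{0})>0$.
Replacing $n_j$ by $\ell^{0}_j$, we assume that $\lambda(\ell^{0})=1$.
For a sequence $y$ of Puiseux series, put $\nu(y)=\ulim\ord(y_j)/n_j\in\RR\cup\{\pm\infty\}$.

The elements $\tau^\ell=(\tau^{\ell_j})_j$, $\ell\in\LL$, of ${}^*L$ are linearly independent over~${}^*k$.
Let $\cR$ be the ring that they span.
Consider the formal sums $\sum_{\ell\in\LL}c_\ell\tau^\ell$, with $c_\ell\in{}^*k$, that have only finitely many non-zero terms with $\lambda(\ell)<t$ for each $t\in\RR$.
We say that such a sum is the \emph{expansion} of $G\in{}^*k((\tau))$, the ultrapower of $k((\tau))$, if
\[
\nu(G-G_{<t})\ge t\quad\text{for all $t$, where}\quad G_{<t}=\sum_{\lambda(\ell)<t}c_\ell\tau^\ell\in\cR .
\]
The elements having an expansion form a ring that contains~$\cR$.

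Define $F'_c$ as the sequence of series formed like~$F_b$, from the word~$\omega^{(j)}$, the matrices $C_{\theta_j(c)}$ and the exponents $e(\theta_j(c))$.
Its entries have expansions, because each prefix of $\ulim\omega^{(j)}$ is a prefix of $\omega^{(j)}$ for almost all~$j$.
Cutting the sum $F_b$ into blocks gives
\[
F_b=Y_b+Y\sum_cF'_c\,Y_{c,b},
\]
where $Y_b,Y,Y_{c,b}$ are matrices over $k[\tau]$ of degree $O(n_j)$.
Therefore,
\[
P(F)=\sum_iV_i\,G_i,\qquad P^\gamma(F)=\sum_iV_i^\gamma\,G_i .
\]
Here the number of terms is independent of~$j$, the $G_i$ are monomials in the entries of the~$F'_c$, and the $j$-th term of $V_i\in{}^*L$ lies in $k[\tau]+k[\tau]\eta$, with degrees $O(n_j)$.
In particular, $\nu(V_i)\ge0$ and $\nu(V_i^\gamma)\ge0$.

Among the~$V_i$, choose a maximal family $W_1,\dots,W_s$ that is linearly independent over~$\cR$.
There is a non-zero $c\in\cR$ with $cV_i\in\sum_r\cR\,W_r$ for all~$i$.
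Since $\gamma$ fixes~$\cR$, we obtain
\begin{equation}\label{e:WH}
0=c\,P(F)=\sum_{r=1}^sW_rH_r,\qquad c\,P^\gamma(F)=\sum_{r=1}^sW_r^\gamma H_r,
\end{equation}
where the $H_r$ have expansions.
If all these expansions are zero, then $\nu(P^\gamma(F))=\infty$, as $\nu(c)$ is finite.
Since $P^\gamma(F)$ does not depend on~$j$, it is then zero, as required.

Suppose from now on that some expansion is non-zero.
There is a least exponent, for the order of ${}^*\ZZ$, occurring in the expansion of $H=(H_1,\dots,H_s)$.
Dividing by a power of~$\tau$, we assume that this exponent is~$0$.

\smallskip
\emph{Step 2: many functions of high order.}
Let $\Lambda$ be a large integer.
Let $N_0$ bound the $\ZZ^\rho$-coordinates of the exponents occurring in $H_{<\Lambda}$.
Take $N>N_0$ such that $Z=(2N{+}1)^\rho$ satisfies $(2N{-}2N_0{+}1)^\rho\ge Z/2$.
For an integer $t\ge1$, the set
\[
\Omega(t,N)=\{\ell\in\ZZ\ell^0\oplus([-N,N]\cap\ZZ)^\rho\,:\,0\le\lambda(\ell)<t\}
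\]
has exactly $tZ$ elements.
Let $\cW$ be the ${}^*k$-space with basis $W_r\tau^\ell$, where $1\le r\le s$ and $\ell\in\Omega(\Lambda,N)$.
It has dimension $s\Lambda Z$, and $\nu\ge0$ on~$\cW$.

Let $1\le t\le\Lambda$ and $\cW_t=\{y\in\cW:\nu(y)\ge t\}$.
This subspace contains the $s(\Lambda{-}t)Z$ basis elements with $\lambda(\ell)\ge t$.
By the first equation in~\eqref{e:WH}, it also contains
\[
\sum_{r=1}^sW_r\,(\tau^\ell H_r)_{<t}\qquad(\ell\in\Omega(t,N{-}N_0)).
\]
The least exponent occurring in this element is~$\ell$, and only exponents with $\lambda<t$ occur.
So all the listed elements are linearly independent, and $\dim\cW_t\ge s(\Lambda{-}t)Z+tZ/2$.
A basis $(y_i)$ of $\cW$ adapted to the flag $(\cW_t)$ thus satisfies
\begin{equation}\label{e:excess}
\sum_i\nu(y_i)\ge\sum_{t=1}^\Lambda\dim\cW_t
\ge s\sum_{\ell\in\Omega(\Lambda,N)}\lambda(\ell)+Z\Bigl(\frac{\Lambda^2}4-s\Lambda\Bigr),
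\end{equation}
where we have used $\sum_\ell\lambda(\ell)\le Z\Lambda(\Lambda{+}1)/2$.

\smallskip
\emph{Step 3: the Wronskian.}
Let $\partial=\tau\frac{d}{d\tau}$.
For almost all~$j$, the functions $W_{r,j}\tau^{\ell_j}\in L$ are linearly independent over~$k$.
As the characteristic is zero, their Wronskian with respect to $\partial$ is non-zero.
It equals $\tau^{s\sum_\ell\ell_j}\Delta_j$, where
\[
\Delta_j=\det\bigl((\partial+\ell_j)^iW_{r,j}\bigr)_{0\le i<s\Lambda Z,\ (r,\ell)} .
\]
A change of basis multiplies the Wronskian by a non-zero constant, and $\partial$ does not decrease $\ord$.
Hence \eqref{e:excess} gives $\nu(\Delta)\ge Z(\Lambda^2/4-s\Lambda)$.

Let $S$ be the finite set of places of $L$ formed by the poles of $\eta$ and the zeros and poles of $\tau$ and $d\tau/\tau$.
Then $\Delta_j$ has no pole outside~$S$.
At a place of~$S$, the pole of $W_{r,j}$ has order at most~$Cn_j$, with $C$ independent of~$\Lambda$, and each application of $\partial$ raises this bound by at most a constant.
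So $\Delta_j$ has at most $|S|\,Cs\Lambda Zn_j+O_{\Lambda,N}(1)$ poles, counted with multiplicity.
A non-zero function has as many zeros as poles, whence
\[
\Lambda^2/4-s\Lambda\le|S|\,Cs\Lambda .
\]
This is false for large~$\Lambda$.
\end{proof}

\subsection{Lifting of algebraic relations}\label{s:lifting}
For the rest of this section, fix a renormalization as in Theorem~\ref{thm:criterion}, and a number field $K'\subset\CC$ containing~$K$.
Let $\KK\subset{}^*K'$ be the field of sequences with $h(y_j)=O(n_j)$.
By~\eqref{e:height},
\[
\nu(y):=-\ulim\frac{\log|y_j|}{n_j}
\]
defines a real non-Archimedean valuation on $\KK$ that is trivial on~$K'$.
Moreover, for $y_1,\dots,y_s\in\KK$, there is $C$ such that
\begin{equation}\label{e:Liouville}
\Phi(y_1,\dots,y_s)=0\quad\text{or}\quad\nu(\Phi(y_1,\dots,y_s))\le C\deg\Phi
\end{equation}
for all polynomials $\Phi$ over~$K'$.
Let $\widehat\KK$ be the completion of~$\KK$.

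The sequences $(A_b^{(j)})$, $(\bv_b^{(j)})$ and $(g_{u_j})$ define invertible matrices~$A_b$, vectors~$\bv_b$ and an invertible affine map $g_u$ over~$\KK$.
Since $|\beta|>\varrho(w,M)$, the entries of $A_b$ have positive valuation, those of $\bv_b$ have non-negative valuation, and the tails are bounded.

Let $R\subset\KK$ be the $K'$-algebra generated by the entries of the~$A_b$, and let $E$ be its field of fractions.
By homogeneity, $R=\bigoplus_{i\ge0}R_i$ is graded, with $R_0=K'$ and with the entries of $A_b$ in $R_{e_b}$.
Put $\widehat R=\prod_iR_i$.
There is $c>0$ such that $\nu\ge ci$ on~$R_i$, so summation defines a homomorphism $\widehat R\to\widehat\KK$.

\begin{lemma}\label{lem:free}
Let $y_1,\dots,y_s\in\KK$ be algebraically independent over~$E$, where $s\ge0$.
If $Q\in\widehat R[Y_1,\dots,Y_s]$ is non-zero, then $Q(y_1,\dots,y_s)\ne0$ in~$\widehat\KK$.
\end{lemma}

\begin{proof}
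Suppose that $Q(y)=0$.
Let $t_0$ be the least index such that $Q$ has a non-zero component in $R_{t_0}[Y]$, and let $t_1$ be the degree of $Q$ in~$Y$.
As $R$ is a finitely generated graded algebra, $H(t)=\dim_{K'}R_{<t}$ satisfies $H(t)\sim c_1t^r$ for some $c_1>0$ and $r\ge1$.

Fix an integer $\Lambda\ge1$ and let $D$ be large.
Write $R_{<t}[Y]_{\le D}$ for the space of polynomials of degree at most $D$ with coefficients in~$R_{<t}$.
Multiplication by $Q$ followed by truncation is a linear map
\[
R_{<\Lambda D-t_0}[Y]_{\le D-t_1}\to R_{<\Lambda D}[Y]_{\le D}.
\]
It is injective because $R[Y]$ is a domain.
Its cokernel therefore has dimension
\[
H(\Lambda D)\binom{D+s}s-H(\Lambda D-t_0)\binom{D-t_1+s}s=o(D^{r+s}),
\]
which is less than $\dim R_{<D}[Y]_{\le D}$ for large~$D$.
So there is a non-zero $\Phi\in R_{<D}[Y]_{\le D}$ of the form $\Phi=Q\Psi+\Theta$, where $\Theta$ has degree at most $D$ and coefficients in $\prod_{i\ge\Lambda D}R_i$.
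Then $\nu(\Phi(y))=\nu(\Theta(y))\ge c\Lambda D-CD$.
On the other hand, $\Phi(y)\ne0$, and $\Phi(y)$ is a polynomial over $K'$ of degree at most $2D$ in the $y_i$ and the entries of the~$A_b$.
Thus $\nu(\Phi(y))\le CD$ by~\eqref{e:Liouville}.
The constant $C$ does not depend on $\Lambda$ or~$D$, and we get a contradiction for large~$\Lambda$.
\end{proof}

By the case $s=0$, we may regard $\widehat R$ as a subring of~$\widehat\KK$.
Let $(m_j)$ be any sequence in~$\NN$, and let $\omega=\ulim T^{m_j}w^{(j)}$, which is a derived word.
Put
\[
F_b=\sum_{m\,:\,\omega_m=b}A_{\omega_{[0,m)}}\in\widehat R^{\,d\times d},\qquad
\bzeta=\sum_{b\in\cB}F_b\bv_b=\sum_{m\ge0}A_{\omega_{[0,m)}}\bv_{\omega_m}\in\widehat\KK^d .
\]
Let $\bzeta_j=\bxi(\theta_j(T^{m_j}w^{(j)}))\in\CC^d$ be the corresponding tail of~$w$.
For each~$m$, the vectors $\bzeta$ and $(\bzeta_j)_j$ have the same $m$-th partial sum, and the remainder of $\bzeta_j$ is $O(e^{-c'mn_j})$ for some $c'>0$.
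Hence, for a polynomial $P$ over~$\KK$, represented by polynomials~$P_j$,
\begin{equation}\label{e:transfer}
P(\bzeta)=0\quad\Longleftrightarrow\quad\ulim|P_j(\bzeta_j)|^{1/n_j}=0 .
\end{equation}

\begin{proposition}\label{prop:lifting}
Let $y_\mu$ be finitely many elements of $\KK$ that are linearly independent over~$E$.
If $\sum_\mu y_\mu G_\mu=0$ with $G_\mu\in R[F]$, then $G_\mu=0$ in $\widehat R$ for all~$\mu$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:Lang} and~\ref{lem:free}, it suffices to show that $E$ is algebraically closed in~$E(F)$.
The map $\iota:\sum_ir_i\mapsto\sum_ir_i\tau^i$, where $r_i\in R_i$, embeds the field of fractions of $\widehat R$ in $E((\tau))$.
It sends $E$ into $E(\tau)$, and it sends $F_b$ to the series of Proposition~\ref{prop:series} with $k=E$ and $C_b=A_b$.
That proposition applies because the renormalization is tame.
So if $\eta\in E(F)$ is algebraic over~$E$, then $\iota(\eta)\in E(\tau)$.
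Now $\iota|_R$ extends to an automorphism of $R[\tau,\tau^{-1}]$ fixing~$\tau$.
Hence $E(\tau)$ is purely transcendental over~$\iota(E)$, and $\iota(\eta)\in\iota(E)$.
\end{proof}

\subsection{The dichotomy and the tails}
We can now prove the first part of Theorem~\ref{thm:criterion}.

\begin{proof}[Proof of \eqref{i:dich}]
Let $\eta=P_1(\bxi(w))/P_2(\bxi(w))$ be algebraic, with $P_1,P_2$ defined over~$K$.
Take $K'$ Galois over $K$ and containing~$\eta$, put $P=P_1-\eta P_2$, and take $m_j=0$.
For matrices of indeterminates~$Z_b$, write
\[
P\Bigl(g_u\Bigl(\sum_bZ_b\bv_b\Bigr)\Bigr)=\sum_\mu y_\mu\,\Pi_\mu(Z),
\]
where the $y_\mu\in\KK$ are linearly independent over $E$ and $\Pi_\mu\in R[Z]$.
Since $g_{u_j}(\bzeta_j)=\bxi(w)$, this polynomial vanishes at $Z=F$ by~\eqref{e:transfer}.
Proposition~\ref{prop:lifting} gives $\Pi_\mu(F)=0$ in~$\widehat R$.

An element $\gamma\in\mathrm{Gal}(K'/K)$ acts termwise on $\KK$ and fixes $A_b$, $\bv_b$ and~$g_u$.
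It preserves each~$R_i$, so it acts on $\widehat R$ and fixes~$F$.
Thus $\Pi_\mu^\gamma(F)=0$ for all~$\mu$, and $P^\gamma(g_u(\bzeta))=0$.
By~\eqref{e:transfer}, the number $P^\gamma(\bxi(w))$, which does not depend on~$j$, is zero.
Hence $\eta^\gamma=\eta$ for all~$\gamma$, that is, $\eta\in K$.
\end{proof}

\begin{proof}[Proof of \eqref{i:tails}]
If the set of tails is finite, then some tail is fixed by $g_x$ for arbitrarily long factors $x$ of~$w$.
For long~$x$, the map $g_x$ is a contraction defined over~$K$.
So this tail is algebraic, and so is~$\bxi(w)$.

Conversely, let $\bxi(w)$ be algebraic, and choose $K'$ containing its coordinates.
Then $g_u^{-1}(\bxi(w))\in\KK^d$.
Choose $y_\mu\in\KK$, linearly independent over~$E$, and $D\in\NN$ such that this vector and all $\bv_b$ lie in
\[
\cV=\bigoplus_\mu y_\mu\,(R_{\le D})^d .
\]
Write $\bv_b=\sum_\mu y_\mu\bv_{b,\mu}$.
For $x\in\cB^\NN$, put
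\[
\bz_\mu(x)=\sum_{m\ge0}A_{x_{[0,m)}}\bv_{x_m,\mu}\in\widehat R^d,\qquad
\phi(x)=\sum_\mu y_\mu\,\bz_\mu(x)_{\le D}\in\cV,
\]
where the subscript denotes the part of degree at most~$D$.
The vector $\phi(x)$ depends only on $x_{[0,D+1)}$.

Let $(m_j)$ be a sequence for which the tails $\bzeta_j$ define an element $\sum_\mu y_\mu\bz_\mu$ of~$\cV$.
By~\eqref{e:transfer}, this element equals~$\bzeta$.
Proposition~\ref{prop:lifting} gives $\bz_\mu(\omega)=\bz_\mu$, so $\bz_\mu(\omega)$ has degree at most~$D$.
The same holds for
\[
A_{\omega_0}\bz_\mu(T\omega)=\bz_\mu(\omega)-\bv_{\omega_0,\mu}.
\]
As $A_{\omega_0}$ is homogeneous and invertible over~$E$, it also holds for $\bz_\mu(T\omega)$.
We have shown that
\begin{equation}\label{e:step}
\bzeta=\phi(\omega)\qquad\text{and}\qquad A_{\omega_0}^{-1}(\bzeta-\bv_{\omega_0})=\phi(T\omega).
\end{equation}

Represent the finitely many values of $\phi$ by sequences $(\phi_j(x))_j$.
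We claim that, for almost all~$j$,
\begin{equation}\label{e:local}
\bxi(\theta_j(T^mw^{(j)}))=\phi_j(T^mw^{(j)})\qquad\text{for all }m\ge0 .
\end{equation}
Otherwise, for almost all $j$ there is a least $m'_j$ for which the equation fails.
The first equation of~\eqref{e:step}, for $m_j=0$, shows that $m'_j\ge1$ for almost all~$j$.
The tails for $m_j=m'_j-1$ then define the element $\phi(\omega)$ of~$\cV$.
So the second equation of~\eqref{e:step} shows that \eqref{e:local} holds at $m'_j$ for almost all~$j$, a contradiction.

Fix one $j$ satisfying~\eqref{e:local}.
The tails at the beginnings of blocks form a finite set.
Every tail is the image of one of them under some $g_x$ with $|x|\le Cn_j$, so there are finitely many tails.
\end{proof}

\begin{proof}[Proof of \eqref{i:dendric}]
A common fixed point of the $g_a$ is equal to every tail, so $\bxi(w)$ is then algebraic by~\eqref{i:tails}.
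Conversely, let $\bxi(w)$ be algebraic, so that the set of tails is finite.
The tails at two occurrences of a long factor are close to each other.
Thus, for a sufficiently long factor~$x$, the tail takes the same value $\bz$ at all occurrences of~$x$.
Then $g_r(\bz)=\bz$ for each return word $r$ of~$x$.
These words generate the free group, so $\bz$ is fixed by all~$g_a$.
\end{proof}

\subsection{Linear independence}
\begin{proof}[Proof of the second part of Theorem~\ref{thm:criterion}]
Suppose that a non-constant affine function with coefficients in $K'$ vanishes at~$\bxi(w)$.
Composing it with $g_u$ gives a function $f(\bz)=\bff\bz+f_0$ on~$\KK^d$, with a row vector $\bff\ne0$.
Take $m_j=0$, so that $\omega$ is dendric and $f(\bzeta)=0$.

Choose $y_\mu\in\KK$, linearly independent over~$E$, and $D\in\NN$ such that
\[
f_0=\sum_\mu y_\mu f_{0,\mu},\qquad\bff X\bv_b=\sum_\mu y_\mu\,\Theta_{b,\mu}(X),
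\]
where $f_{0,\mu}\in R_{\le D}$ and the $\Theta_{b,\mu}$ are linear forms in the entries of the matrix $X$ with coefficients in~$R_{\le D}$.
By Proposition~\ref{prop:lifting},
\[
f_{0,\mu}+\sum_{i\ge0}\Theta_{\omega_i,\mu}(A_{\omega_{[0,i)}})=0\quad\text{in }\widehat R .
\]
Let a word $x$ with $|x|>D$ occur in $\omega$ at position~$m$, and keep only the terms of degree at most $e(\omega_{[0,m)})+D$ in this identity.
The terms with $i<m$ are unchanged.
The others give a linear form in $A_{\omega_{[0,m)}}$ whose coefficients are truncated at degree~$D$, and thus depend only on~$x$.
Multiplying by $y_\mu$ and summing, we get a linear form $\Psi_x$ over~$\KK$, independent of~$m$, with
\[
f_0+\bff\sum_{i<m}A_{\omega_{[0,i)}}\bv_{\omega_i}+\Psi_x(A_{\omega_{[0,m)}})=0 .
\]
Put $G_b=\bigl(\begin{smallmatrix}A_b&\bv_b\\0&1\end{smallmatrix}\bigr)$.
Let $\cV(x)$ be the $\KK$-span of the products $G_{\omega_{[0,m)}}$, where $m$ runs over the occurrences of~$x$.
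The last equation says that
\begin{equation}\label{e:form}
\epsilon f_0+\bff\bz+\Psi_x(X)=0\qquad\text{for all }
\begin{pmatrix}X&\bz\\0&\epsilon\end{pmatrix}\in\cV(x).
\end{equation}

Among the factors of $\omega$ longer than~$D$, choose $x$ with $\dim\cV(x)$ minimal.
Let $r$ be a return word of~$x$.
Then $\cV(rx)\subset\cV(x)$, so these spaces are equal.
Moreover $\cV(rx)G_r\subset\cV(x)$, and therefore $\cV(x)G_r=\cV(x)$.
Since $\omega$ is dendric, the $G_r$ generate the same group as the~$G_b$.
It follows that $\cV(x)$ is the algebra spanned by this group.

Let $\mathcal H$ be the set of $\bz\in\KK^d$ with $\bigl(\begin{smallmatrix}0&\bz\\0&1\end{smallmatrix}\bigr)\in\cV(x)$.
This is an affine subspace, invariant under the maps $\bz\mapsto A_b\bz+\bv_b$.
It is proper, because $f$ vanishes on it by~\eqref{e:form}.
It is non-empty: if $\chi$ is the characteristic polynomial of some~$A_b$, then $\chi(1)\ne0$ since the entries of $A_b$ have positive valuation, and $\chi(G_b)/\chi(1)$ has the required form.
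For almost all~$j$, we thus obtain a non-empty proper affine subspace of $K'^d$ that is invariant under all $g_{\theta_j(b)}$.
As $\theta_j$ is an automorphism, it is invariant under all~$g_a$, contrary to the assumption.
\end{proof}

\section{Tameness of dendric and $\cS$-adic words}\label{sec:tame}
This section proves Theorem~\ref{thm:tame}.
A word has a renormalization if one of its suffixes has one.
An eventually periodic word $uy^\infty$ is tame, with $\cB=\{b\}$ and $\theta_j(b)=y^{j+1}$.
For class~\eqref{i:return}, we cut the word at special factors, as in~\cite{Fer}, and then equalize the lengths of the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:tame}\,\eqref{i:return}]
We may assume that $w$ is not eventually periodic.
Let $n$ tend to infinity through the integers with $p_w(n{+}1)-p_w(n)\le\kappa$, of which there are infinitely many.
Call a factor of length $n{+}1$ \emph{special} if its prefix of length $n$ has at least two right extensions.
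There are at most $2\kappa$ special factors.
One of them starts among any $\kappa n{+}1$ consecutive positions, since otherwise $w$ would be eventually periodic.
After an occurrence of a special factor~$z$, the continuation is forced until the next special factor.
So the distance $\delta(z)$ between these two occurrences depends only on~$z$.

Passing to a subsequence, we find $\varepsilon\in(0,1)$ such that each special factor is either \emph{long}, with $\delta(z)\ge\varepsilon n$, or \emph{short}, with $\delta(z)=o(n)$.
We \emph{cut} $w$ at the positions where long special factors start.

Consider an interval of positions containing no cut.
After its first $\kappa n{+}1$ positions, special factors follow each other at distances~$o(n)$.
Two of any $2\kappa{+}1$ consecutive ones are equal, and thus have a period~$o(n)$.
The periodic factors obtained in this way overlap successively in $n-o(n)$ letters, so they have the same least period by the theorem of Fine and Wilf.
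Hence $w$ is periodic with period $o(n)$ on the interval, apart from its first $O(n)$ letters.
In particular, there are infinitely many cuts.

Label the block between consecutive cuts $t<t'$ by the word $w_{[t,t'+n+1)}$.
Unless $t$ is the last occurrence of $z=w_{[t,t+n+1)}$, the label is determined by $z$ and the return word of $z$ starting at~$t$.
So there are at most $2\kappa(\kappa{+}1)$ labels.
Passing to a subsequence again, each label is either \emph{bounded}, with length $O(n)$, or its length divided by $n$ tends to infinity.
In the second case, we split the block as $cy^q$, where $|c|$ and $|y|$ are at least $n$ and $O(n)$, and $q\to\infty$.
We split the part of $w$ before the first cut in the same way if its length is not $O(n)$.
Taking as letters the bounded labels and these words $c$ and~$y$, we obtain a renormalization of~$w$.

A derived word is either eventually constant or has a suffix $\omega$ consisting of bounded labels only.
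Dropping one more letter, we may assume that, for suitable large~$n$, any finitely many factors of $\omega$ occur at cuts $t\ge\varepsilon n$.
Let a factor $x$ of length $m$ occur at such a cut, and let $0\le i<\varepsilon n$.
For a large constant~$C$, the factor of $w$ of length $Cmn$ starting at $t-i$ determines both $i$ and~$x$, because the cuts can be read off from it.
Therefore $\varepsilon n\,p_\omega(m)\le\kappa Cmn$.
Furthermore, the occurrences of $x$ correspond exactly to the occurrences in $w$ of the word spelled by its labels.
Distinct return words of $x$ give distinct return words of that word, so there are at most $\kappa$ of them.
Thus $\omega$ belongs to class~\eqref{i:return}, and it has a renormalization by what we have just proved.
\end{proof}

For $\cS$-adic words, we prove slightly more than is needed for Theorem~\ref{thm:tame}.
Convergence of directive sequences is meant termwise, for the discrete topology.

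\begin{lemma}\label{lem:Sadic}
Let $\bsigma$ be primitive and $w\in X_{\bsigma}$.
Assume that $T^{k_j}\bsigma\to\bsigma^*$, with $k_j\to\infty$, and that $\bsigma^*$ starts with a positive block of length $l$ that occurs infinitely often in~$\bsigma^*$.
Then $w$ has a tame renormalization with $\theta_j=\sigma_{[0,k_j+l)}$ for large~$j$, and each derived word has a suffix in $X_{T^l\bsigma^*}$.
\end{lemma}

\begin{proof}
By compactness, $w=u_j\theta_j(w^{(j)})$, where $w^{(j)}\in X_{T^{k_j+l}\bsigma}$ and $u_j$ is a suffix of some $\theta_j(a)$.
For large~$j$, the composition $\theta_j$ ends with the given positive block.
So the lengths $|\theta_j(a)|$ have bounded ratios, and they tend to infinity by primitivity.
This gives a renormalization.

Put $\bsigma'=T^l\bsigma^*$, and let $\omega$ be a derived word.
For each~$n$, the set of words $u\,\sigma'_{[0,n)}(x)$, with $x\in\cA^\NN$ and $u$ a suffix of some $\sigma'_{[0,n)}(a)$, is closed and shift-invariant.
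It contains $w^{(j)}$ for large~$j$, and hence contains~$\omega$.
Taking for $n$ the ends of the occurrences of the positive block, we obtain a renormalization of~$\omega$.

An occurrence in $\omega$ of a word outside the language of $\bsigma'$ must straddle a boundary between two blocks in each of these factorizations.
Since the lengths of the blocks tend to infinity, there are no two disjoint such occurrences.
So a suffix of $\omega$ lies in~$X_{\bsigma'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}\,\eqref{i:Sadic} and \eqref{i:automatic}]
For~\eqref{i:Sadic}, recurrence allows us to apply Lemma~\ref{lem:Sadic} with $\bsigma^*=\bsigma$.
For~\eqref{i:automatic}, write $w=\pi(x)$, where $\pi$ is a coding and $x$ is a fixed point of a substitution $\sigma$ of constant length at least two.
Take $\theta_j=\pi\circ\sigma^j$ and $w^{(j)}=x$.
As in the proof of the lemma, each derived word can be written as $u\,\sigma^n(x')$ with $|u|\le|\sigma^n(a)|$ for all~$n$, and this is a renormalization.
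\end{proof}

\section{Homogeneity in almost all bases}\label{sec:homogeneous}
Fix a renormalization.
Let $\LL\subset{}^*\ZZ$ be the group generated by $1$ and the sequences $\ell_b=(|\theta_j(b)|)_j$, and put $\lambda(\ell)=\ulim\ell_j/n_j$.
Let $\cM\subset{}^*\Qbar$ be the $\Qbar$-algebra generated by the entries of the matrices $(M_{\theta_j(b)})_j$.
Its transcendence degree is at most $|\cB|d^2$.

\begin{lemma}\label{lem:direct}
Let $\LL_0\subset\LL$ be a subgroup of $\ker\lambda$ such that the sum of the spaces $\beta^{\ell}\cM[\beta^{\LL_0}]$, $\ell\in\LL/\LL_0$, is direct.
Then the renormalization is homogeneous for $(\beta,M)$.
\end{lemma}

\begin{proof}
We have $\lambda(\ell_b)\ge1$.
Approximating $\lambda$ by a homomorphism with rational values and clearing denominators, we find a homomorphism $e:\LL/\LL_0\to\ZZ$ with $e(\ell_b)\ge1$ for all~$b$.
Give $\beta^{-\ell}\cM[\beta^{\LL_0}]$ the degree $e(\ell)$.
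This is a grading of $\cM[\beta^\LL]$ in which the entries of $(A_b^{(j)})_j$ have degree $e(\ell_b)$.
So $\mathfrak I$ is the kernel of a homomorphism of graded rings.
\end{proof}

We use the theorem on unit equations~\cite{Eve}: an equation $c_1x_1+\dots+c_mx_m=0$ with non-zero algebraic coefficients has, up to proportionality, only finitely many solutions without vanishing proper subsums in a given finitely generated subgroup of~$\Qbar^\times$.

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
The group $\LL/\ZZ$ is torsion-free, so $\LL=\ZZ\oplus\ZZ\ell^1\oplus\dots\oplus\ZZ\ell^\rho$.
Call $\beta\in\Qbar^\times$ \emph{exceptional} if $\beta^{\ell^1},\dots,\beta^{\ell^\rho}$ are algebraically dependent over~$\cM$.
If $\beta$ is not exceptional, then Lemma~\ref{lem:direct} applies with $\LL_0=\ZZ$.

Let $\beta_1,\dots,\beta_s$ be multiplicatively independent exceptional numbers.
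We claim that the $s\rho$ elements $\beta_i^{\ell^k}$ are algebraically independent over~$\Qbar$.
Otherwise, take a linear relation between distinct monomials in them with the least number of terms.
By the theorem on unit equations, the quotient of two of these monomials is constant for almost all~$j$.
Its exponents with respect to $\beta_1,\dots,\beta_s$ are then constant for almost all~$j$.
But they lie in $\bigoplus_k\ZZ\ell^k$ and are not all zero, a contradiction.

Adjoining the $\beta_i^{\ell^k}$ to $\cM$ raises the transcendence degree by at most $\rho-1$ for each~$i$.
Hence $s\rho\le|\cB|d^2+s(\rho-1)$, that is, $s\le|\cB|d^2$.
So the exceptional numbers generate a group $\Gamma$ of rank at most $|\cB|d^2$.

If the $M_a$ generate a finite or unipotent group, then the entries of $M_{\theta_j(b)}$ have height $O(\log n_j)$.
Let $|\beta|>1$ and $\LL_0=\ker\lambda$.
A non-zero element $y$ of $\cM[\beta^{\LL_0}]$ has its terms in a fixed number field and satisfies $\ulim h(y_j)/n_j=0$.
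So $\nu(y)=0$ by~\eqref{e:height}, with $\nu$ as in Section~\ref{s:lifting}.
The numbers $\nu(\beta^{-\ell})=\lambda(\ell)\log|\beta|$ are distinct for distinct classes $\ell\in\LL/\LL_0$.
Therefore the sum in Lemma~\ref{lem:direct} is direct.
\end{proof}

For invertible substitutions, the matrices $M_{\theta_j(b)}$ are $\mathfrak p$-adically recurrent, whereas the powers of $\beta$ are not. This gives the explicit criterion.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\cS$ be the relevant finite set of substitutions, and let $\bsigma\in\cS^\NN$ be the directive sequence.
Fix a positive block that is a prefix of~$\bsigma$.
Let $\mathcal O$ be the valuation ring of the completion of $K$ at~$\mathfrak p$.
The points
\[
y_n=\bigl(T^n\bsigma,\ (M_{\sigma_{[0,n)}(a)})_{a\in\cA}\bigr)\in\cS^\NN\times\GL_d(\mathcal O)^{\cA}
\]
form an orbit of a continuous skew product on a compact metric space.
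Since the substitutions are automorphisms of the free group, they act by permutations on each finite set $\GL_d(\mathcal O/\mathfrak p^r)^\cA$.
Recurrence lifts to extensions by finite groups \cite[Theorem~1.4]{Fur}, so $y_0$ is recurrent.
Hence every point of the orbit closure $Y$ is a limit of points $y_n$ with $n\to\infty$.

A polynomial over $\Qbar$ in the entries of the matrices defines a continuous function on~$Y$, and the boundary of its zero set is closed and nowhere dense.
There are countably many such polynomials.
For each~$r$, the points whose directive sequence contains the positive block beyond position $r$ form an open dense subset of~$Y$.
By Baire's theorem, there is a point $y^*=(\bsigma^*,M^*)\in Y$, lying on none of these boundaries, such that $\bsigma^*$ starts with the positive block and contains it infinitely often.

Choose $k_j\to\infty$ with $y_{k_j}\to y^*$, and take the tame renormalization of Lemma~\ref{lem:Sadic}.
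The sequence $T^l\bsigma^*$ is primitive, so the words of $X_{T^l\bsigma^*}$ are dendric.
Moving a fixed number of blocks into~$u_j$, we may assume that $\ulim w^{(j)}$ is dendric.

An element $c\in\cM$ is the sequence of values at $y_{k_j}$ of one of the above polynomials.
If this polynomial vanishes at~$y^*$, then it vanishes on a neighbourhood of $y^*$ in~$Y$, and $c=0$.
So for $c\ne0$, the sequence $|c_j|_{\mathfrak p}$ has a finite non-zero limit.
On the other hand, $\ulim|\beta^{\ell_j}|_{\mathfrak p}$ is $0$ or $\infty$ for all $\ell\in\LL\setminus\ZZ$.
A non-trivial sum $\sum c_\ell\beta^\ell$, with $c_\ell\in\cM$ and with exponents distinct modulo~$\ZZ$, therefore has a $\mathfrak p$-adically dominant term and is non-zero.
Lemma~\ref{lem:direct} applies with $\LL_0=\ZZ$, and Theorem~\ref{thm:criterion} gives all the assertions.
\end{proof}

\section{An automatic expansion with infinitely many tails}\label{sec:counter}
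The example uses a family of continuants attached to a paperfolding sequence.
Allouche, Lubiw, Mend\`es France, van der Poorten, and Shallit~\cite{ALMPS} discovered that such continuants have coefficients $0,\pm1$ forming an automatic table.
We verify directly what we need, and then cut this table along a line.

Define signs $\epsilon_m$ and polynomials $q_m$ by $\epsilon_0=1$, $q_0=0$, $q_1=1$ and
\begin{equation}\label{e:fold}
\begin{aligned}
\epsilon_{2m}&=(-1)^m\epsilon_m,&q_{2m}(t)&=(-1)^m\,t\,q_m(t^2),\\
\epsilon_{2m+1}&=(-1)^{m+1},\qquad&q_{2m+1}(t)&=q_m(t^2)+q_{m+1}(t^2).
\end{aligned}
\end{equation}
Let $q_{m,i}$ be the coefficient of $t^i$ in~$q_m$, for $i\in\ZZ$.

\begin{lemma}\label{lem:fold}
We have $q_{m,i}\in\{0,\pm1\}$, and $q_{m+1}=q_{m-1}+\epsilon_mt\,q_m$ for all $m\ge1$.
If $m$ is a power of two, then $q_m=\pm t^{m-1}$.
\end{lemma}

\begin{proof}
By~\eqref{e:fold}, $q_{m,i}=0$ when $m+i$ is even.
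So $q_m$ and $q_{m+1}$ have no exponent in common, and the first assertion follows by induction.
The last one is also immediate by induction.
For the recurrence, we have
\[
q_{2m+2}(t)-q_{2m}(t)=(-1)^{m+1}t\,(q_{m+1}+q_m)(t^2)=\epsilon_{2m+1}t\,q_{2m+1}(t)
\]
for $m\ge0$ and, by induction, for $m\ge1$,
\[
q_{2m+1}(t)-q_{2m-1}(t)=(q_{m+1}-q_{m-1})(t^2)=\epsilon_mt^2q_m(t^2)=\epsilon_{2m}t\,q_{2m}(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Define a word $w$ on a finite alphabet by
\[
w_m=\Bigl(m\bmod2,\ \epsilon_m,\ \epsilon_{m+1},\ \bigl(q_{m+r,\lfloor m/2\rfloor-s}\bigr)_{0\le r\le2,\ 0\le s\le1}\Bigr).
\]
By~\eqref{e:fold}, a coefficient $q_{2m+r,\,m-s}$ with $0\le r\le3$ and $0\le s\le1$ is determined by the parity of $m$ and the coefficients $q_{m+r',\lfloor(m-s)/2\rfloor}$ with $0\le r'\le2$.
The signs $\epsilon_{2m},\epsilon_{2m+1},\epsilon_{2m+2}$ are determined by the parity of $m$ and by $\epsilon_m,\epsilon_{m+1}$.
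So $w_{2m}$ and $w_{2m+1}$ are functions of~$w_m$, and $w$ is automatic.

For an indeterminate~$z$, put
\[
\by_m=z^{-m}\begin{pmatrix}q_{m+1}(z^2)\\q_m(z^2)\end{pmatrix},\qquad
M_{w_m}=\begin{pmatrix}0&1\\1&-\epsilon_{m+1}z^2\end{pmatrix}\in\GL_2(\ZZ[z]).
\]
Lemma~\ref{lem:fold} gives $\by_m=zM_{w_m}\by_{m+1}$.
For a vector $\by$ of Laurent polynomials, let $\by^+$ and $\by^-$ be its parts with non-negative and negative exponents.
Then
\begin{equation}\label{e:truncate}
\by_m^+=\bigl(zM_{w_m}\by_{m+1}^-\bigr)^++zM_{w_m}\by_{m+1}^+ .
\end{equation}
The first term on the right involves only $\epsilon_{m+1}$ and the coefficients of $z^{-1},z^{-2},z^{-3}$ in~$\by_{m+1}$.
These coefficients are zero or of the form $q_{m+1,i}$ and $q_{m+2,i}$ with $m-2\le2i\le m$.
So this term is a vector $\bc_{w_m}\in\ZZ[z]^2$ that depends only on the letter~$w_m$.

Now let $z=\beta^{-1}$ with $|\beta|\ge2$.
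For the maximum norm, we have $\norm{M_a}\le5/4$ and, by Lemma~\ref{lem:fold}, $\norm{\by_m^+}\le2$.
Iterating~\eqref{e:truncate} therefore gives $\bxi(T^mw)=\by_m^+$ for all~$m$.
In particular, $\bxi(w)=(1,0)$.
If $m\ge2$ is a power of two, then the second coordinate of $\by_m^+$ is $\pm\beta^{2-m}$.
Hence there are infinitely many tails.
\end{proof}

\end{document}
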